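\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\K{\mathcal K}

\title{Scaling limit of a symmetric random walk in a high-contrast periodic medium: a short proof by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note concerns a symmetric periodic random walk on $\mathbb Z^d$, $d\ge1$, with transition probabilities of two orders, $1$ and $\eps^2$. Piatnitski and Zhizhina proved that the diffusively rescaled walk, paired with a label recording its place in the period, converges to a Brownian motion that is switched on and off by a finite Markov chain. We give a short proof of their theorem. On a plane wave the walk acts as a finite Hermitian matrix, and the powers of this matrix follow the Euler scheme for the limit equation. No second-order correctors are needed, nor are the Trotter--Kurtz and Hille--Yosida theorems. We obtain uniform convergence of the semigroups, and hence convergence in the path space, for any number of fast components.
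\end{abstract}

\section*{Introduction}

The subject of this note is a symmetric random walk $\widehat X(n)$ on $\mathbb Z^d$ with a periodic transition matrix $P^0+\eps^2V$. Under $P^0$ the walk moves on a connected periodic set of ``fast'' sites and is frozen at all other, ``slow'', sites. The perturbation lets it enter and leave the slow sites on the time scale $\eps^{-2}$. The problem is to find the limit of $\eps\widehat X([t/\eps^2])$ as $\eps\to0$.

This is a lattice version of the double porosity model. For parabolic equations, Arbogast, Douglas and Hornung \cite{ADH} derived an effective equation with memory, and Allaire \cite{Al} described the limit by a local two-scale system. Discrete high-contrast energies were homogenized in \cite{BCP}.

For the random walk the problem was solved by Piatnitski and Zhizhina \cite{PZ}. Their idea is to attach a label to the position. The label takes one value on the whole fast set and a separate value at each slow site of the period. The pair then has a Markov limit: the label becomes an autonomous jump process, and the position diffuses while the label is fast and rests otherwise.

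The proof in \cite{PZ} verifies the hypotheses of the Trotter--Kurtz approximation theorem on perturbed test functions. These contain three families of correctors: a vector $h$ at order $\eps$, and at order $\eps^2$ a matrix $g$ and one function $q_j$ for each slow site. Fast and slow sites are treated separately, and the limit semigroup comes from the Hille--Yosida theorem. The later extensions to walks with drift and absorption \cite{PSZ} and to jump processes in the continuum \cite{PZ24} follow the same scheme.

We keep only $h$, which is needed to define the effective matrix, and compute the evolution of a plane wave directly. This evolution is given by the powers of a finite Hermitian matrix $H$. A single Taylor expansion describes $H$ on vectors that depend only on the label, and we use it twice. Since $H$ commutes with its powers, the expansion shows that the evolving vector stays close to a function of the label. Since $H$ is Hermitian, the adjoint expansion shows that the averages of this vector follow the Euler scheme for the limit equation. Integration over frequencies then constructs the limit semigroup and proves convergence to it at the same time. The argument makes no distinction between fast and slow sites, so it also covers several fast components, a case whose proof is left to the reader in the arXiv version of \cite{PZ}. To pass from semigroups to paths we use the same general theorem from \cite{EK} as is used there.

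The tools have a long history. Perturbation of the transition matrix by a Fourier parameter goes back to Nagaev \cite{Na}. For periodic graphs it was combined with harmonic coordinates by Kotani and Sunada \cite{KS}, see also \cite{IKK}; for discrete correctors see Kozlov \cite{Ko}. Bloch waves were used for $L^2$ resolvent estimates in high-contrast media in \cite{CC,CKS}. Compression of a perturbation to the kernel of the fast generator is the usual outcome of averaging \cite{Ku}, of aggregation of Markov chains \cite{YZB}, and of Zeno limits \cite{BFNPY}. Our use of the adjoint expansion is in the spirit of Tartar's oscillating test functions \cite{MT}. The model, the limit process and the limit theorems are those of \cite{PZ}; the contribution of this note is the proof.

\section{Problem setup}\label{s1}

Let $\Gamma\subset\mathbb Z^d$ be a lattice of periods of full rank, and let $Y=\mathbb Z^d/\Gamma$ be the discrete torus. We identify points of $Y$ with fixed representatives in $\mathbb Z^d$, and periodic functions with vectors in $\mathbb C^Y$. For $S\subset Y$, its periodic extension is written $S^\sharp$. The walk $\widehat X(n)$ has transition matrix
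\[
P=P^0+\eps^2V,\qquad p(y,z)=p_0(y,z)+\eps^2v(y,z),\quad y,z\in\mathbb Z^d .
\]
Our assumptions are the following.
\begin{itemize}
\item[--] {\it Stochasticity.} The matrix $P^0$ is stochastic, and so is $P$ for all small $\eps>0$.
\item[--] {\it Symmetry, periodicity, finite range.} The kernels $p_0$ and $v$ are symmetric, are invariant under $(y,z)\mapsto(y+\gamma,z+\gamma)$ for $\gamma\in\Gamma$, and vanish when $|y-z|$ is large enough.
\item[--] {\it High contrast.} The torus is the disjoint union of $A=\{x_1,\dots,x_M\}$ and $B\ne\emptyset$. On $A^\sharp$ we have $p_0(y,y)=1$. The set $B^\sharp$ is $P^0$-connected, that is, any two of its points are joined by a path along which $p_0>0$.
\end{itemize}
In \cite{PZ} the matrix $P$ is also assumed irreducible; we shall not need this.

Put $Y_0=B$, $Y_j=\{x_j\}$ for $1\le j\le M$, and $\K=\{0,\dots,M\}$. We call the sets $Y_k$ classes; $Y_0$ is fast and the others are slow. The label $k(z)\in\K$ of a site is defined by $z\in Y_{k(z)}^\sharp$. The convergence proof uses the high-contrast assumption only through this consequence:
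\begin{itemize}
\item[(C)] $p_0(y,z)=0$ if $k(y)\ne k(z)$, and the chain induced by $P^0$ on the torus is irreducible on each class.
\end{itemize}

Let $\Pi$ be the orthogonal projection in $\mathbb C^Y$ that replaces a function by its mean on each class. We identify its range with $\mathbb C^\K$, regarding $c\in\mathbb C^\K$ as the function $z\mapsto c_{k(z)}$. By (C) and the maximum principle, this range is the kernel of the real symmetric matrix $I-P^0$ acting on $\mathbb C^Y$. Inverting $I-P^0$ on the orthogonal complement gives a real matrix $R$ with
\begin{equation}\label{R}
R(I-P^0)=(I-P^0)R=I-\Pi .
\end{equation}

The process to be studied takes values in $E=\mathbb R^d\times\K$:
\[
X_\eps(t)=\eta_\eps\big(\widehat X([t/\eps^2])\big),\qquad \eta_\eps(z)=(\eps z,k(z)).
\]
We parametrize its state space $E_\eps=\eta_\eps(\mathbb Z^d)$ by $z$. The transition operator, denoted $T_\eps$ in \cite{PZ}, is then simply $P$, and the restriction to $E_\eps$ of a function $F$ on $E$ is $\pi_\eps F=F\circ\eta_\eps$. Every point of $E$ lies within $O(\eps)$ of a point of $E_\eps$ with the same label. Functions may be complex-valued, and $\|\cdot\|$ is the supremum norm.

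\section{Semigroup convergence}\label{s2}

We first define the limit generator. For every kernel $w(y,z)$ invariant under simultaneous shifts by $\Gamma$,
\begin{equation}\label{rev}
\sum_{y\in Y_k}\sum_{z\in\mathbb Z^d}p_0(y,z)\,w(y,z)=\sum_{y\in Y_k}\sum_{z\in\mathbb Z^d}p_0(y,z)\,w(z,y),
\end{equation}
because $p_0$ is symmetric and, by (C), both sums run over the pairs in $Y_k^\sharp\times Y_k^\sharp$ modulo $\Gamma$. In particular, the drift $b(y)=\sum_zp_0(y,z)(z-y)$ satisfies $\Pi b=0$. Hence the periodic vector function $h=Rb$ solves $(I-P^0)h=b$, which can be written as
\begin{equation}\label{harm}
\sum_zp_0(y,z)\,\delta(y,z)=0,\qquad\text{where}\quad\delta(y,z)=z+h(z)-y-h(y).
\end{equation}
Put $a(y)=\frac12\sum_zp_0(y,z)\,\delta(y,z)\otimes\delta(y,z)$ and, for $k,j\in\K$,
\begin{equation}\label{coef}
\Theta^k=\frac1{|Y_k|}\sum_{y\in Y_k}a(y),\qquad
\alpha_{kj}=\frac1{|Y_k|}\sum_{y\in Y_k}\ \sum_{z\in Y_j^\sharp}v(y,z).
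\end{equation}
Stochasticity and (C) give $\sum_j\alpha_{kj}=0$ and $\alpha_{kj}\ge0$ for $j\ne k$. These off-diagonal entries are the jump intensities of \cite{PZ}, where $v$ is read as a matrix on the torus. For a slow class $\Theta^k=0$. For a fast class, the next proposition identifies $\Theta^k$ with the effective matrix of \cite{PZ}. It is proved in the Appendix and is not used in the convergence proof.

\begin{proposition}\label{P1}
If $Y_k^\sharp$ is $P^0$-connected, then $\Theta^k$ is positive definite and
\[
\Theta^k=\frac1{|Y_k|}\sum_{y\in Y_k}\sum_{\xi\in\mathbb Z^d}p_0(y,y+\xi)\ \xi\otimes\Big(\frac12\,\xi+h(y+\xi)\Big).
\]
\end{proposition}

Let $C_0(E)$ be the space of continuous functions $F(x,k)=f_k(x)$ that vanish at infinity. The limit generator is
\begin{equation}\label{L}
LF(x,k)=\Theta^k\cdot\nabla\nabla f_k(x)+\sum_{j\ne k}\alpha_{kj}\big(f_j(x)-f_k(x)\big).
\end{equation}
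Its domain $D$ consists of the $F\in C_0(E)$ such that $f_k\in C_0^\infty(\mathbb R^d)$ whenever $Y_k$ is fast. As in \cite{EK}, a Feller semigroup is a strongly continuous positive contraction semigroup on $C_0(E)$ that is conservative, meaning that $(1,0)$ lies in the bounded pointwise closure of the graph of its generator.

\begin{theorem}\label{T1}
The closure of $L$ generates a Feller semigroup $T(t)$. For all $F\in C_0(E)$ and $t_0>0$,
\begin{equation}\label{main}
\sup_{0\le t\le t_0}\big\|P^{[t/\eps^2]}\pi_\eps F-\pi_\eps T(t)F\big\|\to0\qquad\text{as }\eps\to0 .
\end{equation}
\end{theorem}

We begin with plane waves. For $\theta\in\mathbb R^d$ and $c\in\mathbb C^\K$, let $W_\theta c$ be the function $(x,k)\mapsto e^{i\theta\cdot x}c_k$. The expression \eqref{L} maps $W_\theta c$ to $W_\theta L_\theta c$, where $L_\theta$ is the matrix
\[
L_\theta=(\alpha_{kj})_{k,j\in\K}-\operatorname{diag}\big(\theta\cdot\Theta^k\theta\big)_{k\in\K}.
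\]

\begin{lemma}\label{L1}
Uniformly for $t\ge0$, $\theta$ and $c$ in bounded sets,
\[
\big\|P^{[t/\eps^2]}\pi_\eps W_\theta c-\pi_\eps W_\theta e^{tL_\theta}c\big\|=O(\eps).
\]
\end{lemma}

\begin{proof}
{\it Step 1. Reduction to a matrix.} Let $\psi(z)=e^{i\eps\theta\cdot(z+h(z))}$. For periodic $u$,
\[
P(\psi u)=\psi\,Hu,\qquad\text{where}\quad (Hu)(y)=\sum_zp(y,z)\,e^{i\eps\theta\cdot\delta(y,z)}u(z).
\]
The operator $H$ acts on $\mathbb C^Y$, does not increase the supremum norm, and equals $P^0+O(\eps)$. It is Hermitian, since $p$ is symmetric and $\delta$ is antisymmetric.

If $u=\Pi u$, then by (C) we have $u(z)=u(y)$ whenever $p_0(y,z)\ne0$. Taylor's formula, in which the linear term vanishes by \eqref{harm}, gives
\begin{align*}
(Hu)(y)&=u(y)\sum_zp_0(y,z)\,e^{i\eps\theta\cdot\delta(y,z)}+\eps^2(Vu)(y)+O(\eps^3\|u\|)\\
&=\big(1-\eps^2\,\theta\cdot a(y)\theta\big)u(y)+\eps^2(Vu)(y)+O(\eps^3\|u\|).
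\end{align*}
In matrix form,
\begin{equation}\label{exp}
(H-I)\Pi=\eps^2G\Pi+O(\eps^3),\qquad G=V-\operatorname{diag}\big(\theta\cdot a(y)\theta\big)_{y\in Y}.
\end{equation}
The matrix $G$ is Hermitian, and \eqref{coef} says precisely that $\Pi G=L_\theta$ on the range of $\Pi$.

\medskip
{\it Step 2. The vectors $u_n=H^nc$ stay close to the range of $\Pi$.} We have $\|u_n\|\le\|c\|$, and \eqref{exp} gives $(I-H)u_n=H^n(I-H)c=O(\eps^2)$. Since $H=P^0+O(\eps)$, it follows from \eqref{R} that, uniformly in $n\ge0$,
\begin{equation}\label{close}
u_n-\Pi u_n=R(I-P^0)u_n=O(\eps).
\end{equation}

\medskip
{\it Step 3. Their averages follow the Euler scheme.} The dimension being fixed, we may take adjoints in \eqref{exp} to get $\Pi(H-I)=\eps^2\Pi G+O(\eps^3)$. Apply this to $u_n$ and use \eqref{close}:
\[
\Pi u_{n+1}=\Pi u_n+\eps^2\,\Pi G\,\Pi u_n+O(\eps^3)=e^{\eps^2L_\theta}\,\Pi u_n+O(\eps^3).
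\]
The matrices $e^{sL_\theta}$ are bounded for $0\le s\le t$, so after $n=[t/\eps^2]$ steps the errors add up to $O(\eps)$. Together with \eqref{close}, this gives $u_n=e^{n\eps^2L_\theta}c+O(\eps)=e^{tL_\theta}c+O(\eps)$. Therefore
\[
P^n(\psi c)=\psi u_n=\psi\,e^{tL_\theta}c+O(\eps).
\]
Finally, $\psi(z)=e^{i\eps\theta\cdot z}+O(\eps)$ uniformly in $z$, and $P^n$ is a contraction. So $\psi$ can be replaced by $e^{i\eps\theta\cdot z}$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal D$ be the space of functions $F=\int W_\theta c(\theta)\,d\theta$, where $c:\mathbb R^d\to\mathbb C^\K$ is smooth and compactly supported. By Fourier inversion, $\mathcal D$ is dense in the Schwartz space, and hence in $C_0(E)$. For $F\in\mathcal D$ define
\begin{equation}\label{T}
T(t)F=\int W_\theta\,e^{tL_\theta}c(\theta)\,d\theta .
\end{equation}
This is a semigroup on $\mathcal D$, and $t^{-1}(T(t)F-F)\to LF$ uniformly as $t\to0$. Integrating Lemma \ref{L1} over $\theta$ proves \eqref{main} for $F\in\mathcal D$, with rate $O(\eps)$.

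Since $P$ is a contraction and $E_\eps$ becomes dense in $E$, we obtain for $F\in\mathcal D$
\[
\|T(t)F\|=\lim_{\eps\to0}\|\pi_\eps T(t)F\|=\lim_{\eps\to0}\|P^{[t/\eps^2]}\pi_\eps F\|\le\|F\| .
\]
Thus $T(t)$ extends to a strongly continuous contraction semigroup on $C_0(E)$. All operators in \eqref{main} are contractions, so \eqref{main} extends to $C_0(E)$ by density. It then shows that $T(t)$ inherits positivity from $P$.

It remains to identify the generator. A dense subspace that lies in the domain of a generator and is invariant under the semigroup is a core \cite[Ch.~1, Proposition 3.3]{EK}. So the generator is the closure of the expression \eqref{L} on $\mathcal D$. The closure on $D$ is the same. Indeed, both $D$ and $\mathcal D$ are dense in the Banach space of functions with fast components in $C_0^2(\mathbb R^d)$ and slow components in $C_0(\mathbb R^d)$, and $L$ is bounded from this space to $C_0(E)$.

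For conservativeness, take a real $f$ with smooth compactly supported Fourier transform and $f(0)=1$. The functions $F_m(x,k)=f(x/m)$ belong to $\mathcal D$ and tend to $1$ boundedly and pointwise, while $\|LF_m\|=O(m^{-2})$.
\end{proof}

\section{Invariance principle}\label{s3}

We now turn to trajectories. Let $D_E[0,\infty)$ be the space of right-continuous paths in $E$ with left limits, endowed with the Skorokhod topology.

\begin{theorem}\label{T2}
For each probability measure $\nu$ on $E$ there is a Markov process $\mathcal X$ with semigroup $T(t)$, initial law $\nu$ and paths in $D_E[0,\infty)$. If the laws of $X_\eps(0)$ converge weakly to $\nu$, then $X_\eps\Rightarrow\mathcal X$ in $D_E[0,\infty)$ as $\eps\to0$.
\end{theorem}

\begin{proof}
As in \cite{PZ}, we use the following general fact about Feller semigroups.

\medskip\noindent
{\bf Theorem} \cite[Ch.~4, Theorem 2.12]{EK}. {\sl Let $T(t)$ be a Feller semigroup on $C_0(E)$, where $E$ is a locally compact separable metric space. For $m\ge1$, let $Z_m$ be a Markov chain on a metric space $S_m$ with transition operator $P_m$, let $\zeta_m:S_m\to E$ be measurable, and let $0<\tau_m\to0$. Assume that
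\[
\big\|P_m^{[t/\tau_m]}(F\circ\zeta_m)-(T(t)F)\circ\zeta_m\big\|\to0\qquad\text{for all }F\in C_0(E),\ t\ge0,
\]
and that the laws of $\zeta_m(Z_m(0))$ converge weakly to a probability measure $\nu$. Then there is a Markov process with semigroup $T(t)$, initial law $\nu$ and paths in $D_E[0,\infty)$, and $\zeta_m(Z_m([\,\cdot\,/\tau_m]))$ converges to it in law in $D_E[0,\infty)$.}

\medskip
Given any sequence $\eps_m\to0$, let $Z_m$ be the walk on $S_m=\mathbb Z^d$ with $\eps=\eps_m$, and take $\zeta_m=\eta_{\eps_m}$ and $\tau_m=\eps_m^2$. The hypothesis on the semigroups is Theorem \ref{T1}. Every $\nu$ is a weak limit of laws on $E_\eps$: move each point to a nearest point of $E_\eps$ with the same label, breaking ties lexicographically. Both assertions follow.
\end{proof}

\begin{remark}\rm
Formula \eqref{T} also describes the limit explicitly. Let $k(t)$ be the jump process with intensities $\alpha_{kj}$, and let $\beta$ be an independent standard Brownian motion in $\mathbb R^d$. Consider
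\[
\mathcal X(t)=\Big(x+\int_0^t\big(2\Theta^{k(s)}\big)^{1/2}\,d\beta(s),\ k(t)\Big),\qquad k(0)=k .
\]
Conditioning on the jump process and applying the Feynman--Kac formula for a finite chain, we get
\[
\mathbf E\,(W_\theta c)(\mathcal X(t))=e^{i\theta\cdot x}\,\mathbf E\Big[c_{k(t)}\exp\Big(-\int_0^t\theta\cdot\Theta^{k(s)}\theta\,ds\Big)\Big]=(W_\theta e^{tL_\theta}c)(x,k).
\]
Hence this process has semigroup $T(t)$.
\end{remark}

\section{Generalization to several fast components}

Suppose now, as in \cite[Section 4]{PZ}, that $B$ is a disjoint union of nonempty sets $B_1,\dots,B_N$. Each $B_j^\sharp$ is $P^0$-connected, and $p_0$ vanishes between $B_i^\sharp$ and $B_j^\sharp$ for $i\ne j$. The other assumptions of Section \ref{s1} are unchanged. Take $\K=\{1,\dots,N+M\}$, with fast classes $Y_j=B_j$ for $1\le j\le N$ and slow classes $Y_{N+j}=\{x_j\}$ for $1\le j\le M$. Define $E$, $X_\eps$ and $L$ by the same formulas as before. The expression for $\alpha_{kj}$ in \eqref{coef} contains all four types of intensities listed in \cite{PZ}.

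\begin{theorem}\label{T3}
Theorems \ref{T1} and \ref{T2} hold in this setting. The matrices $\Theta^1,\dots,\Theta^N$ are positive definite and given by the formula of Proposition \ref{P1}, and $\Theta^k=0$ for $k>N$.
\end{theorem}

\begin{proof}
The new classes satisfy (C), which is the only property of the partition used to prove Theorems \ref{T1} and \ref{T2}, apart from $\Theta^k=0$ for slow classes. The latter holds because $a=0$ on $A$. Proposition \ref{P1} applies to each fast class.
\end{proof}

\section*{Appendix: proof of the proposition}

\begin{proof}[Proof of Proposition \ref{P1}]
Write $\langle w\rangle=|Y_k|^{-1}\sum_{y\in Y_k}\sum_zp_0(y,z)w(y,z)$, so that $2\,\theta\cdot\Theta^k\theta=\langle(\theta\cdot\delta)^2\rangle\ge0$. If this quantity vanishes, then $\theta\cdot(z+h(z))$ is constant on the connected set $Y_k^\sharp$. Comparing $z$ with $z+\gamma$ gives $\theta\cdot\gamma=0$ for all $\gamma\in\Gamma$, and so $\theta=0$.

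Next, put $\xi=z-y$. By \eqref{harm} we have $\langle h(y)\otimes\delta\rangle=0$, and then $\langle h(z)\otimes\delta\rangle=0$ by \eqref{rev}. Also by \eqref{rev}, $\langle\xi\otimes h(y)\rangle=-\langle\xi\otimes h(z)\rangle$. Therefore
\[
2\Theta^k=\langle\delta\otimes\delta\rangle=\langle\xi\otimes\delta\rangle=\big\langle\xi\otimes(\xi+2h(z))\big\rangle .\qedhere
\]
\end{proof}

\end{document}
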